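# The exact smoothness of the law of Lévy processes on Lie groups and homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the projection on a Riemannian homogeneous space $G/H$ of a Lévy process on $G$ whose small jumps are nondegenerate of index $\alpha$. We determine how much smoothness the law of $X_t$ can lose through big jumps. In every class of Lévy measures defined by a submultiplicative moment, the optimal Hölder exponent is $2\alpha+\kappa$, where $\kappa$ is computed from the Killing fields. This exponent is attained generically and at all times. For connected $G$, all the laws are smooth if and only if the Killing fields are uniformly elliptic. For semisimple $G$, this means that $G/H$ is real spherical. The group is only assumed to have a linear representation with discrete kernel.

## 1. Introduction

Let $G$ be a Lie group, $H$ a compact subgroup, and $\Xi$ a Lévy process on $G$. We study the law of
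$$X_t=\Xi_t\,o$$
on $M=G/H$, where $o$ is the coset $H$. This covers Lévy processes on Lie groups and invariant Markov processes on Riemannian homogeneous spaces. The small jumps are nondegenerate with an index $0<\alpha\le2$, and the big jumps are arbitrary. Our purpose is to find the exact degree of smoothness of the law, and in particular to decide on which spaces it is always $C^\infty$.

On $\mathbb R^d$, big jumps are harmless, since they only convolve the density with a probability measure. On manifolds, Picard and Savona [10], building on the calculus of [9], proved smoothness when the process cannot enter a compact set from arbitrarily far away. They allowed unbounded jumps in three situations:

- the big jumps have a uniformly smooth kernel;
- they have moments of all orders in the adjoint representation;
- $(G,H)$ is a Gelfand pair (for symmetric spaces, see also Liao and Wang [7]).

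They also proved that the density is continuous on unimodular groups, and gave a nonunimodular example where it is not locally bounded. Related work includes the study by Głowacki [2] of stable densities on homogeneous nilpotent groups, and the finite regularity obtained by Hao, Peng and Zhang [3] for equations on $\mathbb R^d$ with general big jumps. To our knowledge, neither the optimal regularity nor a necessary and sufficient condition on $M$ was known.

We obtain both. For each submultiplicative weight $w$ on $G$ we define a geometric exponent $\kappa_w\in[-d,\infty]$, where $d=\dim M$. If the big jumps integrate $w$, the law is of class $\mathcal C^s$ for all $s<2\alpha+\kappa_w$ (Theorem 1). For generic big jumps it is of class $\mathcal C^s$ for no $s>2\alpha+\kappa_w$, even if they have a smooth density (Theorem 2). Here are some consequences when no moment is assumed and $G$ is connected.

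- All the laws are $C^\infty$ if and only if the Killing fields are uniformly elliptic (Theorem 3).
- On a unimodular group which is not the product of a compact group and a vector space, the optimal exponent is exactly $2\alpha$ (Theorem 4). For instance, Brownian motion on the Heisenberg group or on $SL_2(\mathbb R)$, perturbed by generic smooth symmetric jumps, has a density which is $C^3$ and not $C^5$.
- For semisimple $G$, all the laws are $C^\infty$ if and only if $H$ is transitive on the Furstenberg boundary (Theorem 5).

Three ingredients come from [10]: the estimate for bounded jumps, the use of the longest time interval without a big jump, and the idea of producing a singularity with a jump and its inverse. We add sharp estimates for the sets swept out by Killing fields, a gain of $\alpha$ derivatives at each end of the time interval, and an identity which shows that nothing more is gained.

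The results are stated in Section 2, and Theorems 1 and 2 are proved in Section 3. Section 4 deals with uniform ellipticity and Section 5 with examples.

## 2. The smoothness result on homogeneous spaces

### 2.1. The space

The group $G$ is second countable, of dimension $m$, with identity component $G^0$ and Lie algebra $\mathfrak g$. The compact subgroup $H$ has Lie algebra $\mathfrak h$ and normalised Haar measure $\omega$, and $d\ge1$. Neither group needs to be connected.

**Assumption 1.** *The group $G$ has a finite-dimensional real representation $\varrho$ with discrete kernel.*

This holds for linear groups, for semisimple groups, and, by Ado's theorem, for simply connected groups.

Fix an $\mathrm{Ad}(H)$-invariant inner product on $\mathfrak g$, and let $\Pi$ be the orthogonal projection on $\mathfrak p=\mathfrak h^\perp$. We obtain a $G$-invariant Riemannian metric on $M$, with distance $\delta$ and volume $dx$. Each $Z\in\mathfrak g$ defines a Killing field $Z(x)=\frac{d}{ds}e^{sZ}x|_{s=0}$, and
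$$|Z(go)|=|\Pi\,\mathrm{Ad}_g^{-1}Z|. \tag{1}$$
Let $0<\sigma_1(x)\le\dots\le\sigma_d(x)$ be the singular values of the surjection $Z\mapsto Z(x)$ from $\mathfrak g$ onto $T_xM$. By (1), $\sigma_i(\gamma x)\asymp\sigma_i(x)$ uniformly in $x$ when $\gamma$ stays in a compact set. The Killing fields are called *uniformly elliptic* if $\inf_M\sigma_1>0$.

For real $s$, we write $\mathcal C^s$ for the distributions which belong locally to the Besov space $B^s_{\infty,\infty}$. For positive noninteger $s$, this is the usual local Hölder class. A distribution on $M$ is $\mathcal C^s$ if and only if its right $H$-invariant lift to $G$ is.

### 2.2. The Lévy process

We start from a left Lévy process $\Xi^\flat$ on $G$ with $\Xi^\flat_0=e$; see [6] for background.

**Assumption 2.** *One of the following holds.*

1. *$\alpha=2$, and $\Xi^\flat$ is a diffusion with an elliptic generator.*
2. *$0<\alpha<2$, there is no Brownian part, and the Lévy measure $\mu$ has compact support in $G^0$. For $u\in\mathfrak g$ and small $\rho$,*
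$$c\rho^{2-\alpha}|u|^2\le\int_{\{|\log\gamma|\le\rho\}}\langle\log\gamma,u\rangle^2\mu(d\gamma)\le C\rho^{2-\alpha}|u|^2. \tag{2}$$
*If $\alpha=1$, the integral of $\log\gamma$ over $\{\varepsilon\le|\log\gamma|\le\rho\}$ remains bounded as $\varepsilon\downarrow0$. If $\alpha<1$, the process is pure jump.*

The big jumps are described by a finite measure $\nu$ on $G$. The process $\Xi$ is obtained by adding $\int(f(gz)-f(g))\,\nu(dz)$ to the generator of $\Xi^\flat$.

For $\alpha<2$, these are the processes of [10, Theorem 4]. Their projections include the invariant Markov processes of [10, Theorem 5], as shown in the proof of that theorem. Conversely, $X$ is a $G$-invariant Markov process when $\nu$ is $H$-bi-invariant and the law of $\Xi^\flat$ is invariant under conjugation by $H$.

### 2.3. The exponent

A *weight* is a locally bounded Borel function $w\ge1$ on $G$ such that $w(gg')\le w(g)w(g')$. For $r\ge0$, put
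$$V(x,r)=\prod_{i=1}^d\max(\sigma_i(x),r).$$
We define $\kappa_w$ as the supremum of the real numbers $k$ for which there is $c>0$ with
$$w(g)\,w(g^{-1})\,V(go,r)\ge c\,r^{-k}\qquad\text{whenever }\sigma_1(go)\le r\le1. \tag{3}$$
Since $V(x,r)\ge r^d$, we have $\kappa_w\ge-d$. The exponent $\kappa_1$ of the weight $w=1$ corresponds to arbitrary big jumps.

### 2.4. The results

Assumptions 1 and 2 are in force throughout.

**Theorem 1.** *If $\int w\,d\nu<\infty$, then the law of $X_t$ is of class $\mathcal C^s$ for every $t>0$ and every $s<2\alpha+\kappa_w$.*

Let $\mathcal N_w$ be the cone of $H$-bi-invariant measures $\nu$ with a $C^\infty$ density and with $\int w\,d\nu<\infty$. We give it the topology of convergence both in $L^1(w)$ and in $C^\infty$ on compact sets. It is completely metrisable. A measure or a weight is called *symmetric* if it is invariant under $g\mapsto g^{-1}$.

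**Theorem 2.** *Fix a weight $w$ and a process $\Xi^\flat$ whose law is invariant under conjugation by $H$. For $\nu$ in a residual subset of $\mathcal N_w$, there is no $t>0$ and no $s>2\alpha+\kappa_w$ such that the law of $X_t$ is of class $\mathcal C^s$. If $w$ is symmetric, the same holds in the cone of symmetric elements of $\mathcal N_w$.*

**Theorem 3.** *If $G$ is connected, the following are equivalent.*

1. *The Killing fields are uniformly elliptic.*
2. *$\kappa_1=\infty$.*
3. *The law of $X_t$ is $C^\infty$ for all $\Xi^\flat$, all $\nu$ and all $t>0$.*
4. *For some $\Xi^\flat$ invariant under conjugation by $H$, the law of $X_1$ is $C^\infty$ for all symmetric $\nu\in\mathcal N_1$.*

Since $\sigma_1(go)\ge\|\mathrm{Ad}_g\|^{-1}$, the weight $\max(1,\|\mathrm{Ad}_g\|)^a$ has $\kappa_w\ge a-d$. We thus recover the smoothness obtained in [10] under moments of all orders, although our estimates are local whereas those of [10] are uniform.

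We do not decide the endpoint $s=2\alpha+\kappa_w$, and a particular $\nu$ may give a smoother law than a generic one. Noncompact subgroups $H$ and inhomogeneous manifolds are not treated.

## 3. Proof of Theorems 1 and 2

We denote by $d\gamma$ a left Haar measure on $G$, and by $|E|$ the corresponding measure of a set $E$. Smooth measures are identified with their densities. For a finite signed measure $\lambda$ on $G$ and a function $\psi$ on $M$, we write $\|\lambda\|$ for the total variation and
$$\langle\lambda,\psi\rangle=\int\psi(\gamma o)\,\lambda(d\gamma).$$

### 3.1. Killing fields

The constants in this subsection are uniform over $M$. The first lemma is the only place where Assumption 1 is used.

**Lemma 1.** *For $x=go$ and $Z\in\mathfrak g$,*
$$|\mathrm{Ad}_g^{-1}Z|\le C\big(|Z|+|Z(x)|\big). \tag{4}$$
*Moreover, there is $\varepsilon_0>0$ such that, if $|Z|\le\varepsilon_0$ and $\delta(e^Zx,x)\le\varepsilon_0$, then $|Z(x)|\le C\,\delta(e^Zx,x)$.*

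*Proof.* We may suppose that $\varrho(H)$ consists of orthogonal $n\times n$ matrices. The differential $\varrho'$ is injective. Hence the $\mathrm{Ad}$-invariant quadratic form $b(Z)=\operatorname{tr}\varrho'(Z)^2$ is negative definite on $\mathfrak h$. Write $W=\mathrm{Ad}_g^{-1}Z=Y+p$ with $Y\in\mathfrak h$ and $p\in\mathfrak p$, so that $|p|=|Z(x)|$. From $b(W)=b(Z)$ we get
$$c|Y|^2\le|b(Y)|\le C\big(|Z|^2+|Y||p|+|p|^2\big),$$
which gives (4).

Under the conditions of the second statement, $\delta(e^Wo,o)\le\varepsilon_0$. Thus $\varrho(e^W)=\varrho(h)+O(\varepsilon_0)$ for some $h\in H$. Since $e^W$ is conjugate to $e^Z$, we have $\operatorname{tr}\varrho(h)=n+O(\varepsilon_0)$. Since $\varrho(h)$ is orthogonal, the squared Hilbert–Schmidt norm of $\varrho(h)-I$ is $2(n-\operatorname{tr}\varrho(h))$. Therefore $\varrho(e^W)=I+O(\sqrt{\varepsilon_0})$.

The logarithmic series commutes with conjugation, so $\log\varrho(e^W)=\varrho'(W)$, and $|W|=O(\sqrt{\varepsilon_0})$. In normal coordinates at $o$, the smooth map $W\mapsto e^Wo$ vanishes on $\mathfrak h$ and has differential $\Pi$ at $0$. Its value at $W$ is therefore $p+O(|W||p|)$, which has norm at least $|p|/2$ if $\varepsilon_0$ is small. ∎

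**Lemma 2.** *There is $r_0\in(0,1)$ such that, for any compact neighbourhood $B$ of $e$, any $x,y\in M$ and $0<r\le r_0$,*
$$|\{\gamma\in B:\delta(\gamma y,x)\le r\}|\le\frac{C r^d}{\max(V(x,r),V(y,r))},\qquad |\{\gamma\in B:\delta(\gamma x,x)\le r\}|\ge\frac{c\,r^d}{V(x,r)}.$$

*Proof.* The volume of $\{Z:|Z|\le1,\ |Z(x)|\le r\}$ is comparable to $\prod_i\min(1,r/\sigma_i(x))=r^d/V(x,r)$. This remains true if the bounds $1$ and $r$ are multiplied by constants. The curve $e^{sZ}x$ has constant speed $|Z(x)|$, so $\delta(e^Zx,x)\le|Z(x)|$. The lower bound follows.

For the upper bound, cover $B$ by finitely many sets $B'\subset B$ such that $B'B'^{-1}\subset\{e^Z:|Z|\le\varepsilon_0\}$. Suppose that $\gamma_0\in B'$ satisfies $\delta(\gamma_0y,x)\le r$, and put $x'=\gamma_0y$. Any other such element of $B'$ has the form $e^Z\gamma_0$, with $|Z|\le\varepsilon_0$ and $\delta(e^Zx',x')\le2r$. By Lemma 1, $|Z(x')|\le Cr$. This gives the bound $Cr^d/V(x',r)$, and $V(x',r)\asymp V(y,r)$.

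Finally, write $x=go$ and $x'=ge^po$ with $|p|\le Cr$. By (1) and (4),
$$|Z(x)|\le|Z(x')|+Cr\big(|Z|+|Z(x)|\big).$$
Hence $|Z(x)|\le C'r$ if $r_0$ is small, which gives the bound $Cr^d/V(x,r)$. ∎

Regularity will be measured with test functions. An *atom* of order $l\ge1$ and radius $r\le r_0$ is a function $\psi$ on $M$, vanishing outside a ball $\mathcal B$ of radius $r$, such that $|\psi|\le r^{-d}$ and
$$\Big|\int\psi f\,dx\Big|\le r^l\max_{j\le l}\sup_{\mathcal B}|\nabla^jf|$$
for all smooth $f$. The group $G$ maps atoms to atoms.

If $\theta\in C_c^\infty(\mathbb R^d)$ has vanishing moments of orders less than $l$, Taylor's formula shows that $r^{-d}\theta((v-v_0)/r)$, read in a chart, is a bounded multiple of an atom with radius of order $r$. For $l>s$, the characterisation of Besov spaces by local means [12] gives two facts.

- **(A)** A finite signed measure is of class $\mathcal C^s$ if its integrals against atoms of order $l$ are $O(r^s)$, uniformly for centres in compact sets.
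- **(B)** For $\theta$ as above and $r\le1$, we have $|\int r^{-d}\theta(v/r)f(v)\,dv|\le Cr^s\|f\|_{B^s_{\infty,\infty}}$.

**Lemma 3.** *Let $k<\kappa_w$ and $l\ge\max(k,1)$. If $\varphi$ is smooth and supported in a fixed compact neighbourhood $B$ of $e$, then for all $g\in G$ and all atoms $\psi$ of order $l$ and radius $r$,*
$$\Big|\int\varphi(\gamma)\psi(\gamma go)\,d\gamma\Big|\le C\|\varphi\|_{C^l}\,w(g)w(g^{-1})\,r^k.$$

*Proof.* Put $x=go$. If $r\ge\sigma_1(x)$, Lemma 2 bounds the integral by $C\|\varphi\|_\infty/V(x,r)$, and (3) gives the result.

Suppose now that $r\le\rho=\min(1,\sigma_1(x))$. The map $\gamma\mapsto\gamma x$ is a submersion, so it sends $\varphi(\gamma)d\gamma$ to a measure with a smooth density $f$, supported in $Bx$. Letting the radius tend to $0$ in Lemma 2 gives $|f|\le C\|\varphi\|_\infty/V(x,0)$. Left translation of $\varphi$ corresponds to the action of $G$ on $f$. Hence, for Killing fields $Z_1,\dots,Z_j$,
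$$|Z_1\cdots Z_jf|\le C|Z_1|\cdots|Z_j|\,\|\varphi\|_{C^j}/V(x,0). \tag{5}$$

Let $y\in Bx$, and let $u_1,\dots,u_j$ be unit vectors at $y$. Since $\sigma_1(y)\ge c\rho$, we can choose $Z_i$ with $Z_i(y)=u_i$ and $|Z_i|\le C/\rho$. Moving $y$ to $o$ by an isometry and using (4), we see that the covariant derivatives of $Z_i$ at $y$, of any fixed order, are $O(1/\rho)$.

Now $Z_1\cdots Z_jf(y)$ is the sum of $\nabla^jf(u_1,\dots,u_j)$ and of terms involving $\nabla^if$ with $i<j$. In such a term each field occurs once, and at most $j-i$ of them are differentiated. Its coefficient is therefore $O(\rho^{i-j})$. By (5) and induction on $j$,
$$|\nabla^jf|\le C\rho^{-j}\|\varphi\|_{C^j}/V(x,0).$$

The integral in the lemma is thus at most $C\|\varphi\|_{C^l}(r/\rho)^k/V(x,0)$, since $(r/\rho)^l\le(r/\rho)^k$. If $\rho=1$, then $V(x,0)\ge1$. Otherwise $V(x,0)=V(x,\rho)$, and we apply (3) at the radius $\rho$. ∎

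### 3.2. The process without big jumps

Let $q_s$ be the law of $\Xi^\flat_s$, which is carried by $G^0$. Its generator is represented by a compactly supported distribution $L$ of order at most $2$, and $\partial_sq_s=L*q_s=q_s*L$. Let $D$ denote left invariant derivatives, and let $|\gamma|$ be the distance from $e$ to $\gamma$ for a left invariant metric on $G^0$.

We use the following known estimate. The law $q_s$ has a $C^\infty$ density, and for all $j$ and $T$,
$$\sup_G|D^jq_s|\le Cs^{-(m+j)/\alpha},\qquad0<s\le T. \tag{6}$$
For $\alpha<2$, this is [10, Theorem 2] combined with left invariance; see [10, (35)]. For $\alpha=2$, it is part of the Gaussian estimates for elliptic operators on Lie groups [11].

**Lemma 4.** *For all $i,j\ge0$ and $K,T>0$, we have $\sup_{s\le T}\int e^{K|\gamma|}q_s(d\gamma)<\infty$, and*
$$|D^j\partial_s^iq_s(\gamma)|\le Cs^{-(m+j+2i)/\alpha}e^{-K|\gamma|},\qquad0<s\le T.$$

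*Proof.* Convolving $e^{K|\gamma|}$ on the right with a bump function gives a comparable smooth function $v$ whose left invariant derivatives are $O(v)$. The jumps are bounded, so the generator applied to $v$ is $O(v)$. The first statement follows from Gronwall's lemma, after localisation.

On the translate $\gamma B$ of a fixed small ball $B$, the Gagliardo–Nirenberg inequality gives
$$|D^jq_s(\gamma)|\le C\|q_s\|_{L^1(\gamma B)}^{1/2}\,\|q_s\|_{C^{2j+m}(\gamma B)}^{1/2}.$$
The first factor is $O(e^{-K|\gamma|})$ by the first statement. The second is $O(s^{-(m+j)/\alpha})$ by (6). For $i>0$, use $\partial_sq_s=q_s*L$. ∎

For a smooth measure $\chi$ on $G$, let $\|\chi\|_l$ be the supremum of the derivatives of order at most $l$ of two functions: left invariant derivatives of its density for left Haar measure, and right invariant derivatives of its density for right Haar measure. Weights, the modulus and $\|\mathrm{Ad}\|$ grow at most exponentially on $G^0$. Thus Lemma 4 gives $\|q_s\|_l\le Cs^{-(m+l)/\alpha}$.

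Left translations preserve the first family of bounds, and right translations preserve the second. So $\lambda*\chi$ and $\chi*\lambda$ have $C^l$ norms at most $C\|\chi\|_l\|\lambda\|$ on any fixed compact set. Since $H$ is compact, we deduce
$$|\langle\lambda*\chi,\psi\rangle|+|\langle\chi*\lambda,\psi\rangle|\le Cr^l\|\chi\|_l\|\lambda\| \tag{7}$$
for atoms of order $l$ and radius $r$ centred in a fixed compact set.

### 3.3. The effect of big jumps

Let $P_t$ be the law of $\Xi_t$ multiplied by $e^{t\|\nu\|}$. Conditioning on the times of the big jumps gives
$$P_t=\sum_{n\ge0}\int_{s_0+\dots+s_n=t}q_{s_0}*\nu*q_{s_1}*\cdots*\nu*q_{s_n}\,ds, \tag{8}$$
where the $n$th simplex has volume $t^n/n!$. Theorem 1 is the case $i=0$ of the next lemma. The time derivatives will be needed for Theorem 2.

**Lemma 5.** *Suppose that $\int w\,d\nu<\infty$. For $t>0$ and $i=0,1,2$, the image on $M$ of $\partial_t^iP_t$ is of class $\mathcal C^s$ for every $s<2\alpha+\kappa_w$.*

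*Proof.* We first make the time derivatives act on a long interval. Take a smooth function $\eta$ with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $j=0,\dots,n$, put
$$\eta_j=\eta\Big(\frac{(n+1)s_j}{s_0+\dots+s_n}\Big),\qquad\zeta_j=\frac{\eta_j}{\eta_0+\dots+\eta_n}.$$
The denominator is at least $1$. Insert $\sum_j\zeta_j=1$ in (8), and use the variables other than $s_j$ as coordinates in the $j$th piece. Then $t$ occurs only through $s_j$. Hence $\partial_t^iP_t$ is the sum over $n$ and $j$ of the same integrals, with $q_{s_j}$ replaced by
$$\chi=\partial_{s_j}^i(\zeta_jq_{s_j}).$$
This kernel vanishes unless $s_j\ge t/(2n+2)$. By Lemma 4, each of its exponentially weighted $C^l$ norms is bounded by a power of $n+1$. In particular, the series converges in total variation, locally uniformly in $t>0$.

Fix $k<\kappa_w$ and $\varepsilon\in(0,1)$. Let $\psi$ be an atom of large order $l$ and radius $r$, centred in a fixed compact set, and put $\tau=r^{\alpha(1-\varepsilon)}$. Let $\lambda$ be one of the integrands.

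Suppose first that $j\in\{0,n\}$, or $s_0\ge\tau$, or $s_n\ge\tau$. We apply (7) to the first or to the last factor of $\lambda$, and obtain
$$|\langle\lambda,\psi\rangle|\le C^{n+1}r^l\tau^{-(m+l)/\alpha}\le C^{n+1}r^{\varepsilon l-m}.$$
If $l$ is large, the total contribution of these terms is $O(r^{2\alpha+k})$.

In the remaining case, $0<j<n$ and $s_0,s_n<\tau$. This part of the simplex has volume at most $\tau^2t^{n-2}/(n-2)!$. Write $\lambda=\lambda'*\chi*\lambda''$. By submultiplicativity and Lemma 4, the integrals of $w$ against $\lambda'$ and $\lambda''$ are at most $C^n$. Take a partition of unity of bounded geometry on $G^0$. Since volume growth is at most exponential, we can write
$$\chi=\sum_a\delta_{g_a}*\varphi_a,\qquad\sum_aw(g_a)\|\varphi_a\|_{C^l}\le C^n,$$
where the $\varphi_a$ are supported in a fixed compact neighbourhood $B$ of $e$.

For $g',g''\in G$, the function $\psi(g'g_a\,\cdot)$ is an atom. Lemma 3 gives
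$$\Big|\int\varphi_a(\gamma)\psi(g'g_a\gamma g''o)\,d\gamma\Big|\le C\|\varphi_a\|_{C^l}\,w(g'')\,w(g''^{-1})\,r^k.$$
The left side vanishes unless $z=g'g_a\gamma g''$ lies in a fixed compact set for some $\gamma\in B$. In that case $g''^{-1}=z^{-1}g'g_a\gamma$, so $w(g''^{-1})\le Cw(g')w(g_a)$. Summing over $a$ and integrating in $g'$ and $g''$, we get $|\langle\lambda,\psi\rangle|\le C^nr^k$.

The total contribution of this case is $O(\tau^2r^k)$. Thus $\langle\partial_t^iP_t,\psi\rangle=O(r^{2\alpha(1-\varepsilon)+k})$, and we conclude by (A). ∎

### 3.4. Optimality

We now suppose that $\kappa_w<\infty$. The plan is to recover $\nu*P_t*\nu$ from $P_t$ with a loss of $2\alpha$ derivatives, and to show that this measure is generically no better than $\mathcal C^{\kappa_w}$.

**Lemma 6.** *If $\beta>\alpha$, convolution by $L$ on either side maps $\mathcal C^s(G)$ into $\mathcal C^{s-\beta}(G)$.*

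*Proof.* The case $\alpha=2$ is clear. Otherwise, jumps outside a neighbourhood of $e$ preserve $\mathcal C^s$, and (2) implies that $|\log\gamma|^\beta$ is $\mu$-integrable near $e$. Let $T_Z$ be convolution by $\delta_{e^Z}$ on the chosen side, let $A_Z=\frac d{du}T_{uZ}|_{u=0}$, and let $f\in\mathcal C^s$. All norms below are taken on compact sets.

If $\alpha<1$, we may take $\beta\le1$. The distribution $T_Zf-f$ is $O(1)$ in $\mathcal C^s$ and $O(|Z|)$ in $\mathcal C^{s-1}$. By interpolation it is $O(|Z|^\beta)$ in $\mathcal C^{s-\beta}$, and it can be integrated against $\mu$.

If $\alpha\ge1$, we may take $\beta\le2$. The same argument applies to $T_Zf-f-A_Zf$, which is $O(|Z|)$ in $\mathcal C^{s-1}$ and $O(|Z|^2)$ in $\mathcal C^{s-2}$. The drift costs one derivative. ∎

**Lemma 7.** *For $\nu$ in a residual subset of $\mathcal N_w$, there is no $t>0$ and no $s>\kappa_w$ such that $\nu*P_t*\nu$ is of class $\mathcal C^s$. If $w$ is symmetric, the same holds among symmetric measures.*

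*Proof.* Fix an integer $N\ge1$, put $s=\kappa_w+1/N$, and take an integer $l>\max(s,0)$. For a measure on $G$, take its image on $M$, multiply by a fixed cutoff equal to $1$ near $o$, and read the result in normal coordinates. Denote its $B^s_{\infty,\infty}$ norm by $\|\cdot\|_{(s)}$. Let
$$F_N=\big\{\nu\in\mathcal N_w:\ \|\nu*P_t*\nu\|_{(s)}\le N\ \text{ for some }t\in[1/N,N]\big\}.$$
By (8), $\nu*P_t*\nu$ is weakly continuous in $(\nu,t)$. The norm is lower semicontinuous, so $F_N$ is closed. It is enough to prove that $F_N$ has empty interior.

Fix a smooth, compactly supported, symmetric, $H$-bi-invariant probability measure $\varphi$ whose density is positive at $e$. The compactly supported $\nu_0$ which dominate a positive multiple of $\varphi$ are dense in $\mathcal N_w$. We approximate such a $\nu_0$ by measures outside $F_N$. The constants below may depend on $\nu_0$ and $N$, but not on $n$ or on $t\in[1/N,N]$.

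*The perturbation.* Let $\kappa_w<k<s$. Since (3) fails for every $c$, there are $g_n\in G$ and $r_n\le1$ such that, with $x_n=g_no$,
$$\sigma_1(x_n)\le r_n,\qquad w(g_n)\,w(g_n^{-1})\,V(x_n,r_n)\le r_n^{-k}/n. \tag{9}$$
This implies $r_n^{d+k}\le1/n$, and $d+k>0$. Hence $r_n\to0$, and $g_n$ leaves every compact set. Put
$$\beta_n=\omega*\delta_{g_n^{-1}}*\varphi,\qquad\beta_n'=\varphi*\delta_{g_n}*\omega,\qquad\varepsilon_n=r_n^{(s-k)/4},$$
$$\nu_n=\nu_0+\varepsilon_n\Big(\frac{\beta_n}{w(g_n^{-1})}+\frac{\beta_n'}{w(g_n)}\Big).$$
Then $\nu_n\to\nu_0$ in $\mathcal N_w$. If $w$ and $\nu_0$ are symmetric, so is $\nu_n$. From now on, $P_t$ is the measure associated with $\nu_n$; its mass is bounded.

*A lower bound near $e$.* Choose a compact symmetric neighbourhood $U$ of $e$ such that $\varphi\ge c$ on $U^3$, and let $\lambda_U$ be Haar measure restricted to $U$. For $z\in U$, we have $\lambda_U*\delta_z*\varphi\ge c\lambda_U$. For all small $u$, we have $q_u(U)\ge1/2$, and therefore
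$$\lambda_U*q_u*\varphi\ge c\lambda_U.$$
In (8), keep one term with a large fixed number of jumps, and restrict the integral to the set where all the time intervals are small. Since $\nu_n\ge c\varphi$, iterating the last inequality gives
$$\varphi*P_t*\varphi\ge c\lambda_U. \tag{10}$$

*The main term.* Let $\phi\ge0$ be a smooth radial function on $T_oM$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Define $\phi_r(\exp_ov)=r^{-d}\phi(v/r)$. This function is $H$-invariant, so
$$A_n(r):=\langle\beta_n*P_t*\beta_n',\phi_r\rangle=\int\phi_r(g_n^{-1}\gamma x_n)\,(\varphi*P_t*\varphi)(d\gamma).$$
For small $r$, we claim that
$$c/V(x_n,r)\le A_n(r)\le C/V(x_n,r). \tag{11}$$
The lower bound follows from (10) and Lemma 2. For the upper bound, write $\gamma=\gamma_1z$, where $\gamma_1$ corresponds to the first factor $\varphi$, and apply Lemma 2 with $x=x_n$ and $y=zx_n$.

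For $R>1$, define $c_0,\dots,c_l$ by
$$\sum_{j=0}^lc_jz^j=\prod_{i=0}^{l-1}(1-R^{-i}z),\qquad\text{and put}\quad\psi_n=\sum_{j=0}^lc_j\,\phi_{R^jr_n}.$$
Then $c_0=1$, $\sum|c_j|\le2^l$, and $\sum_jc_jR^{ij}=0$ for $0\le i<l$. Thus, in normal coordinates, $\psi_n(v)=r_n^{-d}\theta(v/r_n)$ for a fixed $\theta$ whose moments of orders less than $l$ vanish.

Since $\sigma_1(x_n)\le r_n$, we have $V(x_n,R^jr_n)\ge R\,V(x_n,r_n)$ for $j\ge1$. By (11), we can fix $R$ so large that, for all large $n$,
$$\langle\beta_n*P_t*\beta_n',\psi_n\rangle\ge c/V(x_n,r_n).$$

*The other terms.* Expand $\nu_n*P_t*\nu_n$ into nine terms. Each of the eight other terms begins or ends with one of the fixed smooth measures $\nu_0$ and $\varphi$. By (7), its integral against $\psi_n$ is $O(r_n^l)$. Using (9), we obtain
$$\langle\nu_n*P_t*\nu_n,\psi_n\rangle\ge c\,\varepsilon_n^2r_n^k-Cr_n^l=c\,r_n^{(s+k)/2}-Cr_n^l.$$
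Since $k<s<l$, fact (B) shows that $\|\nu_n*P_t*\nu_n\|_{(s)}\to\infty$, uniformly for $t\in[1/N,N]$. Thus $\nu_n\notin F_N$ for large $n$. ∎

*Proof of Theorem 2.* Let $\nu$ belong to the residual set of Lemma 7. The measure $\bar P_t=P_t*\omega$ is, up to a factor, the lift to $G$ of the law of $X_t$. Both $L$ and $\nu$ commute with $\omega$, so the two Kolmogorov equations give
$$\partial_t\bar P_t=\bar P_t*L+\bar P_t*\nu=L*\bar P_t+\nu*\bar P_t.$$
Apply the operator $\partial_t-L*$ to the equality $\bar P_t*\nu=\partial_t\bar P_t-\bar P_t*L$. Since $\omega*\nu=\nu$, we obtain
$$\nu*P_t*\nu=L*\bar P_t*L-L*\partial_t\bar P_t-\partial_t\bar P_t*L+\partial_t^2\bar P_t. \tag{12}$$
By Lemmas 5 and 6, the last three terms are in $\mathcal C^{s'}$ for every $s'<\alpha+\kappa_w$.

Suppose that $\bar P_t\in\mathcal C^s$ for some $t>0$ and some $s>2\alpha+\kappa_w$. By Lemma 6, the first term on the right of (12) is then in $\mathcal C^{s'}$ for some $s'>\kappa_w$. Hence $\nu*P_t*\nu$ is in $\mathcal C^{s'}$ for some $s'>\kappa_w$, which contradicts Lemma 7. ∎

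## 4. Uniformly elliptic Killing fields

### 4.1. The general criterion

The next lemma says that uniform ellipticity can only fail at a polynomial rate. The structure theory used in this section can be found in [4].

**Lemma 8.** *If $G$ is connected and $\inf\sigma_1=0$, then $\kappa_1<\infty$.*

*Proof.* It suffices to find points $x_n$ with $\sigma_1(x_n)\to0$ and $V(x_n,0)\le C\sigma_1(x_n)^{-C}$, since (3) then fails at $r=\sigma_1(x_n)$ for $k>C$. Let $\mathfrak r$ be the radical of $\mathfrak g$ and $\mathfrak n$ its nilradical. By Lie's theorem, the eigenvalues of $\operatorname{ad}A$, for $A\in\mathfrak r$, are linear forms in $A$. They vanish on $\mathfrak n\supset[\mathfrak g,\mathfrak r]$.

Suppose first that some $A\in\mathfrak r$ has an eigenvalue which is not purely imaginary. Since $G$ is connected, $\mathrm{Ad}_hA-A\in\mathfrak n$ for $h\in H$. Averaging $A$ over $H$ therefore preserves its eigenvalues, and we may suppose that $[A,\mathfrak h]=0$. The map $a$ induced by $\operatorname{ad}A$ on $\mathfrak g/\mathfrak h$ then has the same nonzero eigenvalues as $\operatorname{ad}A$. By (1), the numbers $\sigma_i(e^{uA}o)$ are the singular values of $e^{-ua}$. For one sign of $u$, the smallest is at most $e^{-c|u|}$, while their product is at most $e^{C|u|}$. This gives the required points.

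Suppose now that all these eigenvalues are purely imaginary. Let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak r$, so that $\mathfrak r=\mathfrak c+\mathfrak n$. Then $G=\exp(\mathfrak c)\exp(\mathfrak n)S$, where $S$ is a Levi subgroup. Decompose $\mathfrak g_{\mathbb C}$ into generalised weight spaces for the nilpotent algebra $\mathfrak c$. This shows that the semisimple and nilpotent parts $A_{\rm s}$ and $A_{\rm n}$ of $\operatorname{ad}A$ are linear in $A\in\mathfrak c$, and that the maps $e^{A_{\rm s}}$ are uniformly bounded.

The set
$$\Sigma=\{e^{A_{\rm n}}:A\in\mathfrak c\}\cdot\exp(\operatorname{ad}\mathfrak n)\cdot\mathrm{Ad}(S)$$
is semi-algebraic. Indeed, its first two factors are polynomial images, and the third is the identity component of a real algebraic group. The sets $\mathrm{Ad}(G)$ and $\Sigma$ are obtained from each other by multiplication on the left by maps $e^{\pm A_{\rm s}}$. This changes the singular values $\sigma_i(\gamma)$ of $\Pi\gamma^{-1}$ only by bounded factors. The function
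$$T\longmapsto\inf\Big\{\prod_i\sigma_i(\gamma):\ \gamma\in\Sigma,\ \sigma_1(\gamma)\le1/T\Big\}$$
is therefore finite for all $T$. It is semi-algebraic by the Tarski–Seidenberg theorem, so it grows at most polynomially [1, Section 2.6]. This again gives the required points. ∎

*Proof of Theorem 3.* Under condition 1, inequality (3) only involves radii bounded below, so condition 2 holds. The converse is Lemma 8. Condition 2 implies 3 by Theorem 1. Condition 3 implies 4, for instance with the Brownian motion defined by the inner product of $\mathfrak g$. Condition 4 implies 2 by Theorem 2. ∎

### 4.2. Lie groups

**Theorem 4.** *Let $H=\{e\}$.*

1. *If $\mathrm{Ad}(G)$ is bounded, then $\kappa_1=\infty$.*
2. *If $G$ is unimodular and $\mathrm{Ad}(G)$ is unbounded, then $\kappa_1=0$.*
3. *If $G$ is not unimodular, then $\kappa_1<0$.*

*Proof.* Here $\sigma_1(g)=\|\mathrm{Ad}_g\|^{-1}$, and $V(g,r)\ge V(g,0)=|\det\mathrm{Ad}_g|^{-1}$, with equality for $r=\sigma_1(g)$. This proves the first two statements. For the third, take the powers of an element $g$ with $|\det\mathrm{Ad}_g|>1$. Along them, $V(g^n,0)\le e^{-cn}$ and $\sigma_1(g^n)\ge e^{-Cn}$, so $V(g^n,0)\le\sigma_1(g^n)^{c/C}\to0$. ∎

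For connected $G$, the first case occurs exactly when $G$ is the product of a compact group and a vector space [8].

On a connected noncompact semisimple group, we have $\|\mathrm{Ad}_g^{-1}\|\asymp\|\mathrm{Ad}_g\|$. The same computation gives $\kappa_w=2a$ for $w=\|\mathrm{Ad}\|^a$. A moment of order $a$ thus yields the optimal exponent $2\alpha+2a$, whereas [10, Theorem 4] gives $\lfloor a\rfloor$ derivatives.

### 4.3. Semisimple groups

**Theorem 5.** *Let $G$ be connected and semisimple, and let $Q$ be a minimal parabolic subgroup. The conditions of Theorem 3 hold if and only if $H$ acts transitively on $G/Q$.*

*Proof.* Let $\mathfrak h^\circ$ be the orthogonal of $\mathfrak h$ for the Killing form. Transposing (1), uniform ellipticity means that $|\mathrm{Ad}_g\xi|\ge c|\xi|$ for all $g\in G$ and $\xi\in\mathfrak h^\circ$.

If this fails, there are unit vectors $\xi_n\in\mathfrak h^\circ$ with $\mathrm{Ad}_{g_n}\xi_n\to0$. Any limit point $\xi$ is nilpotent, as one sees from the characteristic polynomial of $\operatorname{ad}\xi$. Conversely, by the Jacobson–Morozov theorem, the orbit of a nilpotent element has $0$ in its closure. Thus uniform ellipticity holds if and only if $\mathfrak h^\circ$ contains no nonzero nilpotent element.

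The nilpotent elements are the conjugates of elements of $\mathfrak q^\circ$, where $\mathfrak q$ is the Lie algebra of $Q$. The condition is therefore $\mathfrak h+\mathrm{Ad}_g\mathfrak q=\mathfrak g$ for all $g$. This says that every $H$-orbit in the connected manifold $G/Q$ is open, which is equivalent to transitivity. ∎

Since $H$ is compact, transitivity is equivalent to the existence of one open orbit, that is, to $G/H$ being *real spherical*. For linear semisimple groups, Kobayashi and Oshima [5] showed that this condition characterises finiteness of multiplicities in $C^\infty(G/H)$. The translation into nilpotent elements used above is standard in that theory.

## 5. Examples

### 5.1. Translations and dilations

Consider the example of [10, Section 5.2]. The group $G=\mathbb R^d\rtimes\mathbb Z$ consists of the maps $z\mapsto e^nz+y$, and $H$ is trivial. The translations are driven by an isotropic $\alpha$-stable process. For $n\ge1$, the dilations $e^n$ and $e^{-n}$ occur at the rates $e^{-\beta n}$ and $e^{-\sigma n}$. Picard and Savona showed that the density at time $1$ is bounded if $d<\beta$, and is not locally bounded if $d\ge2\alpha+\beta+\sigma$.

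Take $w(y,n)=\max(e^{an},e^{-bn})$ with $0<a<\beta$ and $0<b<\sigma$. All the singular values at $(y,n)$ are equal to $e^{-n}$, so $\kappa_w=a+b-d$. By Theorem 1, the law is $\mathcal C^s$ for every $s<2\alpha+\beta+\sigma-d$. This closes the gap: the density at time $1$ is locally bounded if and only if $d<2\alpha+\beta+\sigma$.

### 5.2. Bundles over hyperbolic space

Let $G=SO_0(n,1)$ with $n\ge2$. Let $H\subset SO(n)$ be a closed subgroup which is not transitive on the sphere $S^{n-1}$, and let $p$ be the smallest dimension of its orbits there. We claim that $\kappa_1=p$.

Use the standard inner product on $\mathfrak g$ and the Cartan decomposition $g=k'a_uk$ with $u\ge0$. Since $\det\mathrm{Ad}_g=1$, the product $V(go,0)$ is the Jacobian of $\mathrm{Ad}_g$ on $\mathfrak h$. For $Y\in\mathfrak h$,
$$|\mathrm{Ad}_gY|\asymp|Y|+e^u|Yv|,\qquad v=k^{-1}e_1\in S^{n-1}.$$
By compactness of the sphere, $V(go,0)\ge ce^{pu}$. Moreover $\sigma_1(go)\ge e^{-u}$, so $\kappa_1\ge p$.

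If $v$ lies on an orbit of dimension $p$, then $V(go,0)\asymp e^{pu}$. Since $p<n-1$, the eigenspace of $\mathrm{Ad}_{a_u}^{-1}$ for the eigenvalue $e^{-u}$ contains a nonzero vector orthogonal to $\mathrm{Ad}_k\mathfrak h$. Hence $\sigma_1(go)=e^{-u}$, and $\kappa_1\le p$.

The optimal exponent is thus $2\alpha$ on the unit tangent bundle of hyperbolic space, and $2\alpha+1$ on $SO_0(4,1)/(SO(2)\times SO(2))$.

### 5.3. Gelfand pairs and other spaces

If $(G,H)$ is a Gelfand pair, bi-invariant measures commute. In the setting of Theorem 2, $\bar P_t$ is then the convolution of $q_t$ with a finite measure, so it is smooth. This is the argument of [10]. Together with Theorem 3, it yields a geometric fact: under Assumption 1, a Gelfand pair with connected $G$ has uniformly elliptic Killing fields.

The converse fails, even for noncompact spaces. The space $Sp(n,1)/Sp(n)$ satisfies the condition of Theorem 5, since $Sp(n)$ is transitive on $S^{4n-1}$. It does not come from a Gelfand pair, because the noncommutative group $Sp(1)$ acts on it faithfully on the right. Thus every invariant process on it satisfying Assumption 2 has a $C^\infty$ law, whatever its big jumps.
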